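# On higher dimensional vertex algebras of finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unitary vertex algebras in space-time dimension $D\ge 3$ are studied by restricting their fields to a plane, where they become two-variable vertex operators in the sense of H. Li. It is proved that a field which is not a generalized free field produces infinitely many conformal multiplets of bounded twist in its singular operator products with itself and its adjoint. Hence every globally conformal invariant Lie system with finitely many fields, of any spins, is trivial. Furthermore, it is proved that every strongly finitely generated unitary vertex algebra in dimension $D\ge3$ is an algebra of generalized free fields.

## 1 Introduction

The best known vertex algebras are built from finitely many fields whose operator products close among themselves. The closure is linear for the affine and Virasoro algebras and polynomial for $W$-algebras. Higher dimensional analogues of vertex algebras were proposed by Borcherds [Bo] and Li [Li]. Nikolov [N] gave a version that describes globally conformal invariant Wightman theories [NT]. One then wants to know whether the examples above have unitary counterparts in dimension $D\ge3$.

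The linear form of this question is older than vertex algebras. Greenberg [G1] introduced *Lie fields*, whose commutators are linear in the fields. Generalized free fields, whose commutators are scalars, are the trivial examples. Baumann [Ba] proved that there are no other *scalar* Lie fields for $D\geq 3$. Bakalov [Bk] recast the subject in terms of vertex Lie algebras. Nontrivial unitary systems do exist if infinitely many fields are allowed, namely the bilocal fields of [BNRT]. To our knowledge the question has remained open for finitely many fields with spin, and also for polynomial closure.

The purpose of this paper is to answer both questions for unitary vertex algebras in the sense of [N], for all $D\ge3$ and all spins. We prove:

1. If the singular operator products of a self-adjoint family of fields involve only finitely many conformal multiplets of each twist, then these fields are generalized free fields (Corollary 4.4).
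2. A unitary vertex algebra with finitely many strong generators of each twist is an algebra of generalized free fields (Theorem 5.3).
3. If such an algebra has a stress tensor, then $D$ is even and the algebra is that of finitely many free massless fields (Corollary 5.4).

The method comes from [Li]. On a plane with light-cone coordinates $x,y$, the quadric $z^2$ becomes $xy$. Huygens locality then becomes locality for Li's two-variable vertex operators. Li's central observation is that a product of such operators can be re-expanded in each variable independently of the other. We use this twice.

* Generalized free fields are recognized by the absence of terms that create in one variable and annihilate in the other. This condition, although stated on one plane, is invariant under the whole conformal algebra.
* We expand a four-point function in $y$ while keeping it rational in $x$. Each twist then contributes a rational function of $x$, and a nonzero contribution requires infinitely many spins.

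Several ingredients have known relatives. Our criteria for generalized free fields are versions of the classical support and truncation criteria (see [G2]). The splitting in Section 3 is modeled on [GS]. Partial wave expansions of rational correlation functions appear in [NRT1], and restriction to two dimensions appears in [BMRW]. That a finite sum of conformal blocks has a logarithm, and that large spin towers control light-cone singularities, are basic ideas of the light-cone bootstrap ([FKPS], [KZ]).

Two limits of our results should be noted. We do not decide whether *every* unitary vertex algebra in dimension $D\ge3$ is a subalgebra of a generalized free field algebra; see [NRT2] for this wider problem. Also, Baumann's theorem needs no conformal symmetry, so it is not a special case of ours.

Section 2 contains the definitions and the passage to a plane. In Section 3 we split off all generalized free fields. In Section 4 we study the fields that are not free, and in Section 5 we obtain the classification.

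## 2 Basics of higher dimensional vertex algebras

In this section we recall the notion of unitary vertex algebra of dimension $D$ and relate it to two-variable vertex operators.

Fix $D\ge3$. Vector spaces are complex superspaces, $[\,,]$ is the supercommutator, and $\pm$ is the sign given by the Koszul rule. Write $z=(z_1,\dots,z_D)$ and $z^2=\sum z_\alpha^2$. Let
$$\mathfrak g=\mathfrak{so}(D+2,\mathbb C)=\mathfrak p_-\oplus\mathfrak k\oplus\mathfrak p_+,\qquad \mathfrak k=\mathbb CH\oplus\mathfrak{so}(D,\mathbb C).$$
Here $H$ acts on $\mathfrak p_\pm$ as $\pm1$, and $\mathfrak p_+$ is spanned by the translations $T_1,\dots,T_D$.

**Definition 2.1** ([N], [BN]). A *vertex algebra of dimension $D$* is a $\mathfrak g$-module $V$ with an invariant vector $\mathbf 1$ and an even linear map $Y$ satisfying the following conditions.

(V1) $V=\bigoplus_{\Delta\ge0}V_\Delta$, where the $H$-eigenspaces $V_\Delta$ are finite-dimensional and $V_0=\mathbb C\mathbf 1$.

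(V2) $Y(a,z)b\in V[[z]][1/z^2]$, $\;Y(\mathbf 1,z)=1$, and $Y(a,z)\mathbf 1=e^{z\cdot T}a$.

(V3) $Y(T_\alpha a,z)=\partial_\alpha Y(a,z)$, and for $X\in\mathfrak g$,
$$[X,Y(a,z)]=Y(e^{-z\cdot T}Xe^{z\cdot T}a,z).$$

(V4) For $a,b\in V$ there is $n$ with $((z-w)^2)^n[Y(a,z),Y(b,w)]=0$.

We set $V_+=\bigoplus_{\Delta>0}V_\Delta$.

Put $z_3=\dots=z_D=0$, $x=z_1+iz_2$ and $y=z_1-iz_2$. Denote the restricted field by $Y(a,x,y)$. Since $z^2=xy$, we have $Y(a,x,y)b\in V((x,y))$, and (V4) becomes locality in the sense of [Li]. By [Li, Theorem 3.7], with the usual signs inserted, $V$ is a $G_2$-vertex superalgebra.

The plane is preserved by two commuting copies of $\mathfrak{sl}_2$ in $\mathfrak g$, with standard bases $L_n$ and $\bar L_n$ for $n=0,\pm1$. On the plane $z\cdot T=xL_{-1}+y\bar L_{-1}$. Also $L_0+\bar L_0=H$, and $L_0-\bar L_0$ generates the rotations of the plane.

We shall use the following known facts; see [N], [BN], and [Li, Sections 2 and 3].

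**Proposition 2.2.** (a) *For $a,b,u\in V$ and $\lambda$ in the graded dual of $V$, the series*
$$\lambda(Y(a,z)Y(b,w)u),\qquad \pm\lambda(Y(b,w)Y(a,z)u),\qquad \lambda(Y(Y(a,z-w)b,w)u)$$
*are expansions of one rational function, whose denominator is a power of $z^2w^2(z-w)^2$. The expansions are for small $w$, small $z$ and small $z-w$, respectively. The same holds on the plane.*

(b) *$Y(b,x,y)a=\pm e^{xL_{-1}+y\bar L_{-1}}Y(a,-x,-y)b$.*

(c) *On the plane, vacuum expectation values of products of fields are expansions of supersymmetric rational functions. Their poles lie on $x_i=x_j$ and $y_i=y_j$. The expansion in $x_1-x_2$ and $y_1-y_2$ is obtained by inserting $Y(a_1,x_1-x_2,y_1-y_2)a_2$ at $(x_2,y_2)$.*

**Lemma 2.3.** *If $Y(a,z)b\in f(z)\mathbf 1+V[[z]]$ with $f\in\mathbb C[z,1/z^2]$, then $[Y(a,z),Y(b,w)]$ is a scalar series. It is zero if $f=0$. The same holds on the plane.*

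**Proof.** Let $R$ be the rational function in Proposition 2.2(a). The third expansion shows that $R-f(z-w)\lambda(u)$ has no pole on $(z-w)^2=0$. Hence its first two expansions coincide. $\square$

**Lemma 2.4.** *Let $M\subset V$ be stable under $\mathfrak p_+$ and let $b\in V$. If $Y(a,x,y)b$ is a power series for all $a\in M$, then so is $Y(a,z)b$. The same holds modulo $\mathbb C\mathbf 1$.*

**Proof.** By (V3), the Taylor coefficients of $Y(a,z)b$ in $z_3,\dots,z_D$ have the form $Y(a',x,y)b$ with $a'\in M$. A homogeneous rational function whose Taylor coefficients are all polynomials is itself a polynomial. $\square$

A vector has *weight* $(h,\bar h)$ if $L_0$ and $\bar L_0$ act on it by $h$ and $\bar h$. A weight vector is *biprimary* if $L_1$ and $\bar L_1$ annihilate it. For biprimary $a$ we write
$$Y(a,x,y)=\sum a_{m,n}x^{-m-h}y^{-n-\bar h}.$$
By (V3),
$$[L_k,a_{m,n}]=((h-1)k-m)\,a_{m+k,n},\qquad [\bar L_k,a_{m,n}]=((\bar h-1)k-n)\,a_{m,n+k}.\tag{2.1}$$

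**Definition 2.5.** We call $V$ *unitary* if it has a positive definite Hermitian form, with $(\mathbf 1,\mathbf 1)=1$ and with orthogonal even and odd parts, such that:

(U1) $V$ is a unitary module for the real form $\mathfrak{so}(D,2)$, with $L_n^*=L_{-n}$ and $\bar L_n^*=\bar L_{-n}$. All weights lie in $\frac12\mathbb Z\times\frac12\mathbb Z$.

(U2) For each biprimary $a$ there is a biprimary $a^\dagger$ of the same weight with $(a_{m,n})^*=(a^\dagger)_{-m,-n}$.

**Remark 2.6.** Condition (U2) is the hermiticity law of [N] restricted to the plane. We need no more than this.

From now on $V$ is unitary. It is an orthogonal direct sum of irreducible $\mathfrak g$-modules, called *multiplets*. A vector is *primary* if $\mathfrak p_-$ annihilates it. The *dimension* $\Delta$ and the *twist* $\tau$ of a multiplet are the least eigenvalues of $H$ and of $2\bar L_0$ on it. Both are attained on primary vectors. The *spin* is $\Delta-\tau$.

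The unitarity bounds ([Ma], [Mi]) give
$$\tau\ge (D-2)/2\quad\text{for every multiplet in }V_+.\tag{2.2}$$
Since $D\ge3$, some rotation interchanges $L_0$ and $\bar L_0$. Hence $h>0$ and $\bar h>0$ on $V_+$. It follows that $V_+$ is an orthogonal sum of Verma modules for $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, generated by biprimary vectors.

**Lemma 2.7.** *If a multiplet contains a nonzero biprimary vector of weight $(h,\bar h)$, then $\tau\le2\bar h$ and $|\Delta-h|\le\bar h$.*

**Proof.** The first inequality is clear. A biprimary vector is orthogonal to the images of $L_{-1}$ and $\bar L_{-1}$. So it has the weight of a vector obtained from a primary one by applying $k$ of the operators $T_3,\dots,T_D$, each of weight $(\frac12,\frac12)$. Then $\Delta=h+\bar h-k$ with $0\le k\le2\bar h$. $\square$

## 3 Free vectors and generalized free field algebras

In this section we describe the generalized free fields in $V$ by a condition on the plane. We then show that they generate a tensor factor of $V$.

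**Definition 3.1.** A vector $a\in V_+$ is *free* if there is $r$ such that the coefficient of $x^py^q$ in $Y(a,x,y)$ vanishes in both of the regions
$$p\ge r,\ q\le-r\qquad\text{and}\qquad p\le-r,\ q\ge r.$$
We denote the space of free vectors by $N$.

**Lemma 3.2.** *The space $N$ is a $\mathfrak g$-submodule. If $a\in N$ is biprimary of weight $(h,\bar h)$, then $a^\dagger\in N$, and $a_{m,n}=0$ unless*
$$m\le-h,\ n\le-\bar h\qquad\text{or}\qquad m\ge h,\ n\ge\bar h.$$

**Proof.** The condition in Definition 3.1 is preserved by brackets with $\mathfrak g$ and by multiplication by polynomials in $x,y$. Let $a\in N$.

For $X\in\mathfrak p_+$, (V3) gives $Y(Xa)=[X,Y(a)]$, so $Xa\in N$. For $X\in\mathfrak k$, the difference $Y(Xa)-[X,Y(a)]$ is a polynomial combination of fields of vectors in $\mathfrak p_+a$. Hence $Xa\in N$. For $X\in\mathfrak p_-$, the difference is a polynomial combination of fields of vectors in $(\mathfrak k+\mathfrak p_+)a$. This proves the first assertion.

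Now let $a$ be biprimary. We have $a_{m,n}=0$ for $m\ll0\ll n$. By (2.1), bracketing with $L_1$ extends the vanishing to all $m<h$. Bracketing with $\bar L_{-1}$ extends it to all $n>-\bar h$. In the same way, $a_{m,n}=0$ for $m>-h$ and $n<\bar h$. Only the two stated regions remain. They are interchanged by taking adjoints, so $a^\dagger\in N$. $\square$

Thus for $a\in N$ we have $Y(a,x,y)=Y^+(a,x,y)+Y^-(a,x,y)$. The series $Y^+$ has only nonnegative powers of both variables, and $Y^-$ has only negative powers of both.

Let $A(a)$ be the constant term of $Y(a,x,y)$, so that $A(a)\mathbf 1=a$. The coefficients of the series $Y^+$ span $A(N)$. By (U2) and Lemma 3.2, those of the series $Y^-$ span $A(N)^*$. In dimension $D$ we put $Y^+(a,z)=A(e^{z\cdot T}a)$ and $Y^-=Y-Y^+$.

**Lemma 3.3.** *For $a,b\in N$, the commutator $[Y(a,z),Y(b,w)]$ is a scalar series. Furthermore,*
$$[A(a),A(b)]=0,\qquad [A(a)^*,A(b)]=(a,b).\tag{3.1}$$

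**Proof.** Suppose that the $V_+$-component of $Y^-(a,-x,-y)b$ is nonzero. Let $u(x)y^q$ be its lowest term in $y$, so that $q<0$.

By Proposition 2.2(b), the coefficient of $y^q$ in the $V_+$-component of $Y(b,x,y)a$ is $\pm e^{xL_{-1}}u(x)$. Since $b$ is free, this is a Laurent polynomial in $x$. But $u(x)$ is a nonzero Laurent polynomial, and $V_+$ is a free $\mathbb C[L_{-1}]$-module. This is a contradiction.

Thus $Y(a,x,y)b$ is a power series modulo $\mathbb C\mathbf 1$. Lemmas 2.4 and 2.3 show that the commutators are scalars. Taking vacuum expectation values gives (3.1). $\square$

**Lemma 3.4.** *For $a\in N$ and $u\in V$,*
$$Y(A(a)u,w)=Y^+(a,w)Y(u,w)\pm Y(u,w)Y^-(a,w).$$

**Proof.** By Taylor expansion in $w_3,\dots,w_D$ it suffices to work on the plane. Let $R$ be the rational function representing $\lambda(Y(a,x,y)Y(u,x',y')v)$. Let $R_1$ be the Laurent polynomial
$$\lambda\big(Y^+(a,x,y)Y(u,x',y')v\big)\pm\lambda\big(Y(u,x',y')Y^-(a,x,y)v\big).$$
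For large $x,y$, the function $R-R_1$ expands as $\lambda([Y^-(a,x,y),Y(u,x',y')]v)$. For small $x,y$, it expands as $-\lambda([Y^+(a,x,y),Y(u,x',y')]v)$.

So $R-R_1$ is regular along $x=0$ and $y=0$, and it vanishes at $x=\infty$ and at $y=\infty$. It is therefore a combination of terms $(x-x')^{-p}(y-y')^{-q}$ with $p,q\ge1$ and with coefficients independent of $x,y$. Hence the constant term of $R$ in $x-x'$ and $y-y'$ is $R_1|_{x=x',\,y=y'}$. By Proposition 2.2(a) this is the assertion. $\square$

Let $S(N)$ be the supersymmetric algebra of $N$. It is the Fock space for (3.1), and Wick products of the fields $Y(a,z)$, $a\in N$, act on it. We call this the *generalized free field algebra* on $N$. Set
$$V'=\{v\in V\mid A(a)^*v=0\text{ for all }a\in N\}.$$

**Proposition 3.5.** *The space $V'$ is a unitary vertex algebra of dimension $D$ with no nonzero free vector, and*
$$V\cong S(N)\otimes V'$$
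*as vertex algebras and as unitary $\mathfrak g$-modules. The action of $\mathfrak g$ on $S(N)$ is by derivations.*

**Proof.** By (3.1), the map
$$a_1\cdots a_k\otimes v\mapsto A(a_1)\cdots A(a_k)v$$
is an isometry from $S(N)\otimes V'$ to $V$. We have $V=V'\oplus A(N)V$, so induction on $\Delta$ shows that the map is onto.

A vector $v$ lies in $V'$ exactly when $Y(a,x,y)v$ is a power series for all $a\in N$. By (V3) and Lemma 3.2, $V'$ is $\mathfrak g$-stable. By Lemmas 2.4 and 2.3, the fields of $V'$ supercommute with those of $N$, and so they preserve $V'$. Conversely, a vector whose field supercommutes with $A(N)^*$ lies in $V'$. Taking adjoints shows that the biprimary vectors of $V'$ are stable under $\dagger$. Thus $V'$ is unitary.

Lemma 3.4 and induction on $k$ give $Y(f\otimes v,z)=Y(f,z)\otimes Y(v,z)$, where $Y(f,z)$ is the Wick product attached to $f\in S(N)$.

For $X\in\mathfrak g$ and $a\in N$, (V3) shows that $[X,A(a)]$ lies in $A(N)+A(N)^*$. It does not lower $H$, because $H\ge1$ on $V_+$. So it lies in $A(N)$, and applying it to $\mathbf 1$ gives $[X,A(a)]=A(Xa)$.

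Finally, a free vector of $V'$ is free in $V$. It then lies in $N\cap V'=0$. $\square$

## 4 Operator products of vectors that are not free

In this section we first show that a field without nontrivial poles in $y$ is free. We then show that a single such pole forces infinitely many multiplets. Throughout, $a\in V_+$ is biprimary of weight $(h_a,\bar h_a)$.

**Lemma 4.1.** *Suppose that for all $b,b'\in\{a,a^\dagger\}$ the $V_+$-component of $Y(b,x,y)b'$ has no negative power of $y$. Then $a$ is free.*

**Proof.** Take $b_1,\dots,b_4\in\{a,a^\dagger\}$. Subtract from their four-point function the three signed products of two-point functions. By Proposition 2.2(c) and the hypothesis, the difference has no pole on $y_1=y_j$ for $j=2,3,4$.

By (U2), $(\mathbf 1,(b_1)_{m,n}v)=0$ for $n<\bar h_a$ and all $v$. So the difference is $O(y_1^{-2\bar h_a})$ as $y_1\to\infty$. Since $\bar h_a>0$, the difference is zero. Thus the four-point functions obey Wick's formula.

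Let $K$ be the supercommutator of a mode of $a$ with a mode of $a^\dagger$, minus its vacuum expectation value. Wick's formula gives $\|K\mathbf 1\|^2=0$. Taking the mode of $a^\dagger$ to be the constant term, we see that $Y(a,x,y)a^\dagger$ is a power series modulo $\mathbb C\mathbf 1$. By Lemma 2.3, all these supercommutators are scalars.

Let $B=a_{m,n}$, where $m$ and $n$ are nonzero and have opposite signs. Both $B$ and $B^*$ annihilate $\mathbf 1$, so $[B,B^*]=0$.

If $B$ is odd, then $\|Bv\|^2+\|B^*v\|^2=0$ for all $v$, so $B=0$. If $B$ is even, then $\ker B=\ker B^*$, and therefore $B^2v=0$ implies $Bv=0$. But $B$ lowers $L_0$ or $\bar L_0$, so it is locally nilpotent. Again $B=0$. Hence $a$ is free. $\square$

Now let $b,b'\in\{a,a^\dagger\}$. Denote by $v_{p,q}$ the component of weight $(p,q)$ of the formal sum $Y(b,1,1)b'$. It is the coefficient of $x^{p-2h_a}y^{q-2\bar h_a}$ in $Y(b,x,y)b'$, so $p$ and $q$ are integers. For $h,\bar h\ge1$ set
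$$\gamma(h,\bar h)=\sum_c|(c,v_{h,\bar h})|^2,$$
where $c$ runs over an orthonormal basis of the biprimary vectors of weight $(h,\bar h)$.

**Lemma 4.2.** *Fix $\bar h\ge1$. If $\gamma(h,\bar h)\ne0$ for some $h$, then $\gamma(h,\bar h)\ne0$ for all large even $h$ or for all large odd $h$.*

**Proof.** Set
$$G(x,y)=\sum_{p,q\ge1}\|v_{p,q}\|^2x^py^q .$$
By (U2), $G$ differs by a constant from
$$x^{2h_a}y^{2\bar h_a}\big(b',Y(b^\dagger,1,1)Y(b,x,y)b'\big).$$
By Proposition 2.2(a), $(1-x)^n(1-y)^nG$ is a polynomial for some $n$. Now expand in $y$ only. Each coefficient is a rational function of $x$ that vanishes at $0$ and has poles only at $1$ and $\infty$.

Let $c$ be a unit biprimary vector of weight $(h,\bar h)$, and write $(h)_j=h(h+1)\cdots(h+j-1)$. Since $b$ and $b'$ have equal weights, (2.1) gives
$$(L_{-1}^j\bar L_{-1}^kc,\;v_{h+j,\bar h+k})=(h)_j(\bar h)_k\,(c,v_{h,\bar h}).$$
Also $\|L_{-1}^j\bar L_{-1}^kc\|^2=j!\,(2h)_j\,k!\,(2\bar h)_k$. Therefore
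$$G(x,y)=\sum_{h,\bar h\ge1}\gamma(h,\bar h)\,k_h(x)\,k_{\bar h}(y),\qquad k_h(x)=\sum_{j\ge0}\frac{(h)_j^2}{j!\,(2h)_j}\,x^{h+j}.$$
We have $k_{\bar h}(y)=y^{\bar h}(1+O(y))$. So the series
$$g(x)=\sum_h\gamma(h,\bar h)k_h(x)$$
is a finite linear combination of coefficients of $G$ in $y$. Hence $g$ is rational, vanishes at $0$, and has poles only at $1$ and $\infty$. In the variable $t=2/x-1$, it is a linear combination of the functions $(t-1)^{-k-1}$ and $(t+1)^{-k-1}$ with $k\ge0$.

Let $P_n$ and $Q_n$ be the Legendre polynomials and the Legendre functions of the second kind. We use the classical formulas (see [WW, Chapter XV])
$$Q_n(t)=\frac{(n!)^2}{2\,(2n+1)!}\,k_{n+1}(x),\qquad \frac1{t-s}=\sum_{n\ge0}(2n+1)P_n(s)Q_n(t).$$
The second is read as an identity of power series in $1/t$ whose coefficients are polynomials in $s$. Differentiate it $k$ times in $s$ and put $s=\pm1$. We have
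$$P_n^{(k)}(1)=\frac{(n+k)(n+k-1)\cdots(n-k+1)}{2^k\,k!},\qquad P_n^{(k)}(-1)=(-1)^{n+k}P_n^{(k)}(1).$$
It follows that
$$g=\sum_{n\ge0}(2n+1)\big(U(n)+(-1)^nW(n)\big)Q_n(t)$$
for some polynomials $U$ and $W$. Thus $\gamma(n+1,\bar h)$ is a nonzero multiple of $U(n)+(-1)^nW(n)$. By hypothesis $U+W$ and $U-W$ are not both zero. The assertion follows. $\square$

The next theorem is the main step.

**Theorem 4.3.** *Suppose that $a$ is not free. Then there are $b,b'\in\{a,a^\dagger\}$ and an integer $\bar h$ with $0<\bar h<2\bar h_a$ that have the following property. Let $E$ be any $\mathfrak g$-submodule such that*
$$Y(b,z)b'\in E[[z]][1/z^2]+V[[z]].\tag{4.1}$$
*Then for all large $h$ of one parity, $E$ contains a multiplet with $\tau\le2\bar h$ and $|\Delta-h|\le\bar h$. In particular, $E$ contains infinitely many multiplets of twist less than $4\bar h_a$.*

**Proof.** By Lemma 4.1 we can choose $b,b'$ such that $v_{p,q}\ne0$ for some $p,q\ge1$ with $q<2\bar h_a$. The expansion of $G$ above then gives $\gamma(h_0,\bar h)\ne0$ for some $h_0$ and some $\bar h\le q$. By Lemma 4.2, $\gamma(h,\bar h)\neq0$ for all large $h$ of one parity.

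For such $h$, the vector $v_{h,\bar h}$ is the coefficient of a negative power of $y$ in $Y(b,x,y)b'$. By (4.1) it lies in $E$. It is not orthogonal to some biprimary vector of weight $(h,\bar h)$. Projecting that vector to the multiplets of $E$ and applying Lemma 2.7 completes the proof. $\square$

As a first consequence we obtain the answer for Lie fields.

**Corollary 4.4.** *Let $M\subset V_+$ be a $\mathfrak g$-submodule whose biprimary vectors are stable under $\dagger$. Suppose that (4.1) holds for all $b,b'\in M$, where $E$ is a sum of multiplets with only finitely many of each twist. Then $M\subset N$, and all commutators of fields of $M$ are scalars.*

**Proof.** Twists are nonnegative integers, so $E$ has only finitely many multiplets below any given twist. By Theorem 4.3, every biprimary vector of $M$ is free. These vectors generate $M$. Now apply Lemmas 3.2 and 3.3. $\square$

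A Lie system is the case $E=M\oplus\mathbb C\mathbf 1$. Thus every unitary Lie system with finitely many multiplets consists of generalized free fields.

**Corollary 4.5.** *Suppose that $V\ne\mathbb C\mathbf 1$ has no nonzero free vector. Let $\tau_0$ be the least twist in $V_+$. Then $V$ has infinitely many multiplets of twist less than $2\tau_0$. Their spins form an unbounded set with bounded gaps.*

**Proof.** Apply Theorem 4.3 with $E=V$ to a nonzero biprimary vector with $2\bar h_a=\tau_0$. $\square$

## 5 Vertex algebras of finite type

In this section we allow polynomial closure and combine the results of Sections 3 and 4.

The space $\mathbb C[z,1/z^2]$ is the direct sum of the spaces $(z^2)^n\mathcal H_m$, where $n\in\mathbb Z$ and $\mathcal H_m$ consists of the harmonic polynomials of degree $m$. The *normally ordered product* $u\cdot v$ is the component of $Y(u,z)v$ with $n=m=0$ (cf. [BN]).

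We need only two properties of this product. It depends only on the part of $Y(u,z)v$ of degree zero in $z$. It is also $\mathfrak k$-equivariant, so weights add. Set
$$C_1(V)=\mathfrak p_+V+V_+\cdot V_+ .$$

**Definition 5.1.** We say that $V$ is *of finite type* if $V_+/C_1(V)$ is finite-dimensional. We say that $V$ is *locally of finite type* if every $\bar L_0$-eigenspace of $V_+/C_1(V)$ is finite-dimensional.

Suppose that $V$ is strongly finitely generated, that is, spanned by normally ordered monomials in the derivatives of finitely many fields. Then $V$ is of finite type. If it has finitely many strong generating multiplets of each twist, then it is locally of finite type.

**Lemma 5.2.** *Write $V=S(N)\otimes V'$ as in Proposition 3.5.*

(a) *Suppose that $V'\ne\mathbb C\mathbf 1$, and let $\tau_0$ be the least twist in $V'_+$. Then every primary weight vector $c\in V'_+$ with $\bar h<\tau_0$ is orthogonal to $C_1(V)$.*

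(b) *If $V'=\mathbb C\mathbf 1$, then $V_+/C_1(V)\cong N/\mathfrak p_+N$.*

**Proof.** (a) A primary vector is orthogonal to $\mathfrak p_+V$. Consider $u=f\otimes u'$ and $v=f'\otimes v'$ in $V_+$, with all four factors weight vectors.

If $u',v'\in V'_+$, then $u\cdot v$ has $\bar L_0$-eigenvalue at least $\tau_0$. Hence it is orthogonal to $c$.

Otherwise $u'$ or $v'$ is a multiple of $\mathbf 1$, and then $f$ or $f'$ has positive $H$-eigenvalue. We have
$$(c,Y(u,z)v)=\pm(\mathbf 1,Y(f,z)f')\,(c,Y(u',z)v').$$
The first factor is homogeneous of negative degree. The second factor is constant, because $c$ is primary and so $(c,e^{z\cdot T}u')=(c,u')$. Thus $(c,u\cdot v)=0$.

(b) For $a\in N$, the coefficients of $Y^-(a,z)$ lower $H$, so $Y^-(a,z)$ has only terms of negative degree. Hence $a\cdot v=A(a)v$. This gives $V_+=N+N\cdot V_+$, so $N/\mathfrak p_+N$ maps onto $V_+/C_1(V)$.

Let $c\in N$ be primary, and let $u,v\in V_+$ be monomials. In Wick's formula for $(c,Y(u,z)v)$, exactly one factor is paired with $c$, and it contributes a constant. At least one contraction remains, and each contraction has negative degree. So $c\perp C_1(V)$, and the map is injective. $\square$

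Combining Proposition 3.5, Corollary 4.5 and Lemma 5.2, we obtain the classification.

**Theorem 5.3.** *Let $V$ be a unitary vertex algebra of dimension $D\ge3$.*

(a) *$V$ is locally of finite type if and only if it is a generalized free field algebra $S(N)$ in which $N$ has finitely many multiplets of each twist.*

(b) *$V$ is of finite type if and only if $V=S(N)$ and $N$ is a finite sum of multiplets.*

**Proof.** Suppose that $V'\ne\mathbb C\mathbf 1$. By Corollary 4.5, $V'_+$ has infinitely many multiplets of twist less than $2\tau_0$. Each contains a primary vector with $\bar h<\tau_0$. By Lemma 5.2(a), these vectors are linearly independent modulo $C_1(V)$. Only finitely many values of $\bar h$ occur, so $V$ is not locally of finite type.

If $V'=\mathbb C\mathbf 1$, both assertions follow from Lemma 5.2(b). $\square$

By a *stress tensor* we mean a multiplet $\Theta$ of dimension $D$ and spin $2$ such that $H$ is a linear combination of coefficients of the fields $Y(t,z)$, $t\in\Theta$. Its twist is $D-2$. The multiplets of twist $(D-2)/2$ are those of the free massless fields [S].

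**Corollary 5.4.** *Suppose that $V$ is locally of finite type and has a stress tensor. Then $D$ is even, and $V=S(N)$ where $N$ is a finite sum of multiplets of twist $(D-2)/2$.*

**Proof.** By Theorem 5.3, $V=S(N)$. Decompose $N$ into multiplets and let $M$ be one of them. Consider the $\mathfrak g$-homomorphism
$$\pi_M:\;S(N)\to S^2(N)\subset N\otimes N\to M\otimes N .$$
Since $H\ne0$ on $M$, we have $(a,Y(t,z)a)\ne0$ for some $a\in M$ and $t\in\Theta$. By Wick's formula this matrix element depends only on $\pi_M(t)$. So $\pi_M$ is nonzero on $\Theta$, and hence injective on it.

Comparing the least eigenvalues of $2\bar L_0$ and using (2.2), we get
$$D-2\ge\tau(M)+(D-2)/2 .$$
Thus $\tau(M)=(D-2)/2$. Twists are integers, so $D$ is even. Finally, fix a nonzero $t\in\Theta$. Then $\pi_M(t)\ne0$ for every $M$, so there are only finitely many $M$. $\square$

**Remark 5.5.** The finiteness hypotheses cannot be dropped. The even part of the free scalar field in $D=4$ is unitary and has a stress tensor, but it is not a generalized free field algebra. It has a strong generator of twist $2$ and spin $\ell$ for every even $\ell\ge0$. This also shows that the parity alternative in Lemma 4.2 is needed.

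**Remark 5.6.** In dimension two, $\bar h$ can vanish on $V_+$, and the decay in $y$ used in Lemma 4.1 is lost. The affine, Virasoro and $W$-algebras consist of exactly such fields.
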